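# A short proof of finite generation for the homology of configuration spaces of FI-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramos proved that the total $q$-th homology of the configuration spaces of an edge-linear FI-graph is finitely generated over the FI-algebra of edge polynomial rings. His proof rests on the Nagel–Römer Noetherianity theorem for FI-algebras. We replace that theory by one explicit chain homotopy and a short computation in a Koszul complex. These show that, for every graph without isolated vertices, the $q$-th homology is generated by classes with at most $2q$ particles. Ramos's theorem follows, with an explicit range for wedge sums. The hypothesis of edge-linearity turns out to be unnecessary.

## 1. Introduction

A *graph* is a finite simplicial complex of dimension at most one. The coefficient ring $R$ is $\mathbb Z$ or a field. Let $U\mathcal F_j(G)$ be the space of $j$-element subsets of a graph $G$, and put
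$$\mathcal H_q(G)=\bigoplus_{j\ge0}H_q(U\mathcal F_j(G);R),\qquad A_G=R[x_e: e\in E(G)].$$
Then $\mathcal H_q(G)$ is a finitely generated graded $A_G$-module [ADK1, ADK2]. We call the grading by $j$ the *weight*.

Let FI be the category of the sets $[n]=\{1,\dots,n\}$ and injections. An *FI-graph* $G_\bullet$ is a functor from FI to graphs. It is *finitely generated* if, for $n\gg0$, every vertex of $G_{n+1}$ is the image of a vertex of $G_n$. It is *edge-linear* if moreover $|E(G_n)|$ is eventually linear in $n$. The basic example is the wedge $G_n=X\vee Y\vee\dots\vee Y$ of a pointed graph $X$ with $n$ copies of a pointed graph $Y$.

As in [R, §4], we assume that transition maps are injective and that there are no isolated vertices. Section 6 discusses both conventions. We call $\mathcal H_q(G_\bullet)$ *finitely generated* if there are finitely many classes whose images generate $\mathcal H_q(G_n)$ over $A_{G_n}$ for every $n$.

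### Previous results

Ramos's main theorem says that $\mathcal H_q(G_\bullet)$ is finitely generated for wedges, and more generally for edge-linear FI-graphs [R, Theorem 4.4]. He deduces that the graded Betti numbers stabilize [R, Corollary 4.6]. He also asks whether finite generation holds for all finitely generated FI-graphs, or even for the complete graphs $K_n$.

Finite generation in each *fixed* weight was already known, by Lütgehetmann [L] and Ramos–White [RW]. The difficulty is to treat all weights at once. Ramos uses three tools:

1. the structure theorem for FI-sets [RSW], from which he derives a classification of edge-linear FI-graphs;
2. Noetherianity of modules over tensor powers of the FI-algebra $n\mapsto R[x_1,\dots,x_n]$, proved in [NR] with equivariant Gröbner bases and Higman's lemma;
3. for the Betti numbers, the stabilization theorem for resolutions over these algebras [NR, Theorem 7.7].

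I know of no other proof. The later finiteness theorems of [KR] fix the number of particles. The approach of [MPR] to all graphs depended on the categorical graph minor conjecture.

### What is new

We bound the weight of the generators one graph at a time. A graded module $M$ over a polynomial ring $A$ is *$r$-regular* if $\operatorname{Tor}^A_p(M,R)_{p+j}=0$ for all $p\geq 0$ and $j>r$. The case $p=0$ says that $M$ is generated in weights at most $r$.

**Theorem 1.** *For every graph $G$ without isolated vertices, $\mathcal H_q(G)$ is $2q$-regular. In particular, it is generated in weights at most $2q$.*

The bound on generators was known in special cases, including $q=1$ [KP] and planar graphs with $q=2$ [AK]. To my knowledge the general statement is new. It gives the theorem in Ramos's introduction, with an explicit range.

**Theorem 2.** *Let $G_n=X\vee Y\vee\dots\vee Y$, where $G_1$ has no isolated vertex. For $n\ge1$, the module $\mathcal H_q(G_n)$ is generated by the images of the groups $H_q(U\mathcal F_j(G_m);R)$ with $j\le 2q$ and $m\le 2q+1$. In particular, $\mathcal H_q(G_\bullet)$ is finitely generated.*

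It also gives his general theorem and its corollary without edge-linearity, which answers his question.

**Theorem 3.** *Let $G_\bullet$ be a finitely generated FI-graph, with the conventions above.*

*(a) $\mathcal H_q(G_\bullet)$ is finitely generated.*

*(b) Let $R$ be a field and put $\beta_{p,j}(n)=\dim\operatorname{Tor}^{A_{G_n}}_p(\mathcal H_q(G_n),R)_j$. Each $\beta_{p,j}(n)$ is eventually polynomial in $n$. For each $p$, the set $\{j:\beta_{p,j}(n)\ne0\}$ lies in $\{0,\dots,p+2q\}$ and is eventually independent of $n$.*

We start from the same chain complex as [R] and use none of the tools 1–3. Theorems 1 and 2 need only Koszul complexes and long exact sequences. They use no Gröbner bases, no well-quasi-orders and no theory of FI-modules. Theorem 3 also needs the older fixed-weight statement, which we reprove from Hilbert's basis theorem.

## 2. The chain complex

Let $A=R[x_e:e\in E]$, with $E$ finite. Let $L_1,\dots,L_m\subseteq A_1$ be submodules, each spanned by some differences $x_e-x_{e'}$. They are free over $R$. Form the tensor product over $A$ of two-term complexes
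$$C(L_1,\dots,L_m)=\bigotimes_{i=1}^m\bigl(A\otimes_R L_i\xrightarrow{\ \partial\ }A\bigr).$$
For $u\in L_i$ we write $[u]=1\otimes u$. This element has homological degree one and weight one, and $\partial[u]=u$. So the term $C_q$ in homological degree $q$ is a free $A$-module generated in weight $q$.

For a vertex $v$ of a graph $G$, let $L_v\subseteq (A_G)_1$ be spanned by the differences $x_e-x_{e'}$ of edges at $v$. Then $C(G)=C(L_v:v\in V(G))$ is the *reduced Świątkowski complex*. Our only topological input is the following.

**Chain model** ([ADK1, Theorem 4.5 and Proposition 4.9], [ADK2, Theorem 2.10]). *If $G$ has no isolated vertices, then $\mathcal H_q(G)\cong H_q(C(G))$ as graded $A_G$-modules, naturally for injective graph homomorphisms.*

## 3. Proof of Theorem 1

Let $A=R[x_1,\dots,x_N]$, and let $\Lambda$ be the exterior $R$-algebra on $\xi_1,\dots,\xi_N$. Write $\xi_i$ also for left multiplication by $\xi_i$, and $\iota_i$ for the contraction $\partial/\partial\xi_i$. The Koszul complex of a graded $A$-module $M$ is $\Lambda\otimes_R M$, with differential $d=\sum_i\iota_ix_i$. We have the standard identities
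$$d\xi_i+\xi_id=x_i,\qquad d\iota_k+\iota_kd=0,\qquad \iota_k\xi_i+\xi_i\iota_k=\delta_{ik}.$$

Let $T^j(M)$ be the homology at the middle of
$$\Lambda\otimes M_{j-1}\xrightarrow{d}\Lambda\otimes M_j\xrightarrow{d}\Lambda\otimes M_{j+1}.$$
Then $T^j(M)=\bigoplus_p\operatorname{Tor}_p^A(M,R)_{p+j}$. So $M$ is $r$-regular exactly when $T^j(M)=0$ for all $j>r$.

The next lemma is in the spirit of Derksen and Sidman's method of bounding regularity by approximation [DS].

**Lemma 4.** *Let $M$ be generated in weights at most $r$. Suppose that multiplication by each variable $x_i$ factors into $A$-linear maps*
$$M\xrightarrow{f_i}P_i\xrightarrow{g_i}M,$$
*where $P_i$ is $r$-regular, $f_i$ raises weight by one, and $g_i$ preserves weight. Then $M$ is $r$-regular.*

*Proof.* Fix $j>r$, and let $z\in\Lambda\otimes M_j$ be a cycle. Since $T^{j+1}(P_i)=0$, we have $f_iz=dw$ for some $w\in\Lambda\otimes(P_i)_j$. Put
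$$\sigma_iz=\xi_iz-g_iw.$$
This is a cycle, because its differential is $x_iz-g_if_iz=0$. Two choices of $w$ differ by a boundary, since $T^j(P_i)=0$. If $z=dy$, we may take $w=f_iy$, and then $\sigma_iz=-d(\xi_iy)$. So $\sigma_i$ is a well-defined linear operator on $T^j(M)$.

The contractions $\iota_k$ also act on $T^j(M)$. For the cycle $\iota_kz$ we may use $-\iota_kw$ in place of $w$, which gives $\iota_k\sigma_i+\sigma_i\iota_k=\delta_{ik}$. Hence the products $I_k=\iota_1\cdots\iota_k$ satisfy
$$I_{k-1}=I_k\sigma_k+(-1)^{k-1}\sigma_kI_k\quad\text{on }T^j(M).\tag{1}$$

Now $I_N$ takes values in $\Lambda^0\otimes M_j$. This consists of boundaries, because $M_j=\sum_i x_iM_{j-1}$. So $I_N=0$ on $T^j(M)$. By (1), the operators $I_{N-1},\dots,I_0$ vanish in turn. As $I_0$ is the identity, $T^j(M)=0$. ∎

**Proposition 5.** *For $C=C(L_1,\dots,L_m)$ as in Section 2, the module $\partial C_q$ is $(2q-1)$-regular.*

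*Proof.* We induct on $q$, for all lists $L_1,\dots,L_m$ at once. For $q=0$ the module is zero, so let $q\ge1$.

*Choice of variables.* View the differences spanning the $L_i$ as the edges of an auxiliary graph on the set $E$, and choose a spanning forest. Its differences form a basis of $\sum_i L_i$. Adding one $x_e$ from each tree gives a basis of $A_1$. Thus $A$ is a polynomial ring over the polynomial subring $S$ generated by the forest differences, and $C$ and its tensor factors are extended from $S$. This flat extension commutes with taking images and does not change $\operatorname{Tor}(-,R)$. So we may replace $A$ by $S$, both in the claim and in the induction hypothesis for sublists. Now every variable lies in some $L_i$.

*The homotopy.* Fix a variable $x$, say $x\in L=L_i$, and let $C'$ be the complex with the $i$-th factor omitted. Then $C$ is spanned by the elements $b$ and $[u]b$, with $b\in C'$ and $u\in L$, and
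$$\partial([u]b)=ub-[u]\partial b.$$
Define $A$-linear maps $s\colon C\to C$, $f\colon C\to L\otimes_R C'$ and $g\colon L\otimes_R C'\to C$ by
$$s(b)=[x]b,\quad s([u]b)=0,\qquad f(b)=0,\quad f([u]b)=u\otimes b,$$
$$g(u\otimes b)=[u]xb-[x]ub.$$
Then $f\partial=-(1\otimes\partial)f$ and $\partial g=-g(1\otimes\partial)$. Moreover,
$$x=\partial s+s\partial+gf.\tag{2}$$
Indeed, on $b$ the right side is $(xb-[x]\partial b)+[x]\partial b$. On $[u]b$ it is $[x]ub+([u]xb-[x]ub)$.

The maps $f$ and $g$ carry boundaries to boundaries, and $s\partial$ vanishes on boundaries. So by (2), multiplication by $x$ on $\partial C_q$ factors as
$$\partial C_q\xrightarrow{\ (s,f)\ }C_q\oplus\bigl(L\otimes_R\partial C'_{q-1}\bigr)\xrightarrow{\ \partial+g\ }\partial C_q .$$

Give $u\otimes b$ the weight of $b$ plus two. Then the first arrow raises weight by one and the second preserves it. The free module $C_q$ is $q$-regular, and $q\le 2q-1$. The other summand is a sum of copies of $\partial C'_{q-1}$ shifted by two, so it is $(2q-1)$-regular by induction. Finally, $\partial C_q$ is generated in weight $q\le 2q-1$. Lemma 4 now applies with $r=2q-1$. ∎

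Geometrically, omitting a factor is the vertex explosion of [ADK1], and $g$ is multiplication by the star cycle $x[u]-u[x]$. A star cycle uses two particles in homological degree one, which explains the slope $2$.

*Proof of Theorem 1.* Let $C=C(G)$, and let $Z_q\subseteq C_q$ be the module of cycles. The sequences
$$0\to Z_q\to C_q\to\partial C_q\to0,\qquad 0\to\partial C_{q+1}\to Z_q\to\mathcal H_q(G)\to0$$
give exact sequences
$$T^{j-1}(\partial C_q)\to T^j(Z_q)\to T^j(C_q),\qquad T^j(Z_q)\to T^j(\mathcal H_q(G))\to T^{j+1}(\partial C_{q+1}).$$
Let $j>2q$. By Proposition 5, the first gives $T^j(Z_q)=0$, and then the second gives $T^j(\mathcal H_q(G))=0$. ∎

## 4. Proof of Theorem 2

Write $G_n=G_1\cup Y_2\cup\dots\cup Y_n$, where $Y_i$ is the $i$-th copy of $Y$. Choose an edge $e_0$ of $G_1$ at the wedge point $v$, and put $y_e=x_e-x_{e_0}$. Use $x_{e_0}$ and the $y_e$ with $e\ne e_0$ as variables of $A_{G_n}$. Grade this ring by $\mathbb N^{\{2,\dots,n\}}$, giving $y_e$ the $i$-th unit vector $\epsilon_i$ as multidegree if $e$ lies in $Y_i$. All other variables have multidegree zero.

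The module $L_v$ is spanned by variables $y_e$. For $w\ne v$, all edges at $w$ lie in $G_1$ or all lie in one $Y_i$, so $L_w$ lies in a single multidegree. Hence $C(G_n)$ is a multigraded complex. By Theorem 1, $\mathcal H_q(G_n)$ is generated by classes of multihomogeneous cycles $z$ of weight at most $2q$.

Each term of such a $z$ is a product of at most $2q$ factors, each a variable or a homogeneous symbol $[u]$. Each factor either has multidegree zero and comes from $G_1$, or has multidegree $\epsilon_i$ and comes from $G_1\cup Y_i$. So the multidegree of $z$ has at most $2q$ nonzero coordinates, and $z$ lies in the complex of the union of $G_1$ with the corresponding copies $Y_i$. This union is the image of some $G_m$ with $m\le2q+1$, which proves the first claim.

Each $C_q(G_m)_j$ has finite rank over $R$, so finitely many of these cycles suffice. Together with finitely many generators of $\mathcal H_q(G_0)$, they generate $\mathcal H_q(G_\bullet)$. ∎

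## 5. Proof of Theorem 3

Theorem 1 leaves finitely many weights to consider. Each weight gives an ordinary *FI-module*, that is, a functor from FI to $R$-modules. We need the basic finiteness theorem for these, due to Church, Ellenberg, Farb and Nagpal [CEFN]. For completeness we include a proof, following the leading-term idea of Sam and Snowden [SS].

**Lemma 6.** *A subquotient $U$ of a finitely generated FI-module is finitely generated. If $R$ is a field, then $\dim U_n$ is eventually polynomial in $n$.*

*Proof.* A finitely generated FI-module is a quotient of a finite sum of modules $F$, where $F_n$ is free on the injections $[m]\to[n]$ for some fixed $m$. By taking extensions and quotients, it suffices to treat a submodule $U$ of one such $F$.

An injection $\alpha\colon[m]\to[n]$ is determined by the relative order of its values and by the sizes $a_0,\dots,a_m$ of the gaps in its image. Record the gaps as $t_0^{a_0}\cdots t_m^{a_m}$. This identifies $\bigoplus_nF_n$ with a free graded module of rank $m!$ over $R[t_0,\dots,t_m]$.

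Order the injections into each $[n]$ lexicographically. Increasing injections $[n]\to[n+1]$ preserve this order, and for each $\alpha$ and $i$, one of them sends $\alpha$ to $t_i\alpha$. So the leading terms of elements of the $U_n$, coefficients included, span an $R[t_0,\dots,t_m]$-submodule $\operatorname{in}(U)$.

By Hilbert's basis theorem, the leading terms of finitely many elements generate $\operatorname{in}(U)$. Cancelling leading terms repeatedly shows that these elements generate $U$. Over a field, $\dim U_n=\dim\operatorname{in}(U)_n$ is a Hilbert function, so it is eventually polynomial. ∎

*Proof of Theorem 3.* Let $W_n$ be the free $R$-module on the vertices of $G_n$. Choose $c$ so that every vertex comes from some $G_m$ with $m\le c$. Then every $k$-tuple of vertices comes from some $G_m$ with $m\le kc$. So each $W^{\otimes k}$ is a finitely generated FI-module.

Send the variable $x_{vw}$ to $vw\in\operatorname{Sym}^2W$. Send the symbol $[x_{vw}-x_{vw'}]$ at the vertex $v$ to $v\otimes(w-w')$. For $j\ge q$ this gives an embedding of FI-modules
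$$C_q(G_\bullet)_j\ \hookrightarrow\ \operatorname{Sym}^{j-q}(\operatorname{Sym}^2W)\otimes{\textstyle\bigwedge^q}(W\otimes W),$$
and for $j<q$ the left side is zero. The right side is a quotient of $W^{\otimes2j}$. Hence $\mathcal H_q(G_\bullet)_j$ is a subquotient of $W^{\otimes 2j}$.

(a) By Lemma 6, each of the FI-modules $\mathcal H_q(G_\bullet)_j$ with $j\le2q$ has a finite generating set. By Theorem 1, the union of these sets generates $\mathcal H_q(G_\bullet)$.

(b) The Koszul complex is natural in the graph. So the spaces $\operatorname{Tor}^{A_{G_n}}_p(\mathcal H_q(G_n),R)_j$ form a subquotient of the FI-module $\bigwedge^p(A_{G_\bullet})_1\otimes\mathcal H_q(G_\bullet)_{j-p}$, and hence of $W^{\otimes2j}$. By Lemma 6, $\beta_{p,j}(n)$ is eventually polynomial. By Theorem 1, it vanishes for all $n$ when $j>p+2q$. For fixed $p$, each of the finitely many remaining polynomials is either zero or eventually nonzero. ∎

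## 6. The two conventions

**Injectivity.** This holds automatically for large $n$. The elements of $W$ killed by some transition map form a sub-FI-module. It is finitely generated by Lemma 6, and each generator maps to zero in all large degrees. So it vanishes for all $n$ beyond some $n_0$. Replacing $G_n$ by the empty graph for $n\le n_0$ gives the *tail* with which [R] works, and Theorem 3 applies to the tail.

**Isolated vertices.** A bounded number of them is harmless. Suppose each $G_n$ has at most $i$, and let $G_n^\circ$ be the graph with them removed. Sorting configurations by the isolated vertices they occupy writes $\mathcal H_q(G_n)$ as a sum of copies of $\mathcal H_q(G_n^\circ)$, each shifted by at most $i$. So $\mathcal H_q(G_n)$ is $(2q+i)$-regular.

In Section 5, now use the unreduced Świątkowski complex, which computes $\mathcal H_q$ naturally for all graphs [ADK2, Theorem 2.10]. In degree $q$ and weight $j$, it has a basis of products of $a$ edges, $b$ vertices and $q$ half-edges, with $a+b+q=j$. It therefore embeds in the finitely generated FI-module
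$$\bigoplus_{a+b=j-q}\operatorname{Sym}^a(\operatorname{Sym}^2W)\otimes\operatorname{Sym}^bW\otimes{\textstyle\bigwedge^q}(W\otimes W).$$
Theorem 3 follows as before, with $2q+i$ in place of $2q$.

If the number of isolated vertices is unbounded, finite generation fails for $q=0$. The configuration consisting of all isolated vertices is not generated by classes of smaller weight.
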